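\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\trans}{t}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\HomeoZ}{\Homeo^{\Z}(\R)}

\title[Skew Anosov flows in all dimensions]{Orbit equivalence of skew Anosov flows in all dimensions and fixed points of actions on the line}
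\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e and Mann showed that a minimal hyperbolic-like action on the line is determined by the set of elements having fixed points. They deduced that an $\R$-covered Anosov flow on a $3$-manifold is determined by the free homotopy classes of its periodic orbits. We remove the hyperbolic-like hypothesis from the first theorem, and extend the second to skew Anosov flows in every dimension, including those of Fenley, Mann and Potrie. In both results an inclusion replaces equality, and the competing action or codimension one flow is arbitrary.

In dimension three, we compute the exact number of periodic orbits needed to distinguish a skew flow from all other $\R$-covered flows. It is $1$ on a hyperbolic manifold, and $2g$ for the geodesic flow of a surface of genus $g$.
\end{abstract}

\maketitle

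\section{Introduction}

\subsection{Actions on the line}
Since Poincar\'e, the basic invariant of the group $\HomeoZ$ of increasing homeomorphisms of $\R$ commuting with $x\mapsto x+1$ has been the translation number. Work of Ghys and Matsumoto shows that translation numbers classify actions up to semi-conjugacy (see \cite{Gh01}). Ben Simon and Hartnick \cite{BSH} showed that they can in turn be recovered, up to scale, from the set of elements moving every point to the right.

Barthelm\'e and Mann considered much weaker data, with neither numbers nor signs. For an action $\rho$ of a group $G$ on $\R$, put
\[
\cE(\rho)=\{g\in G : \rho(g)\text{ has a fixed point}\}.
\]
They proved that $\cE(\rho)$ is a complete conjugacy invariant of minimal, nonabelian, \emph{hyperbolic-like} actions \cite[Theorem 1.1]{BM}. The last condition means that $\rho(G)\subset\HomeoZ$ and that a nontrivial element with fixed points has exactly one attractor and one repeller per period, and no other fixed point.

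Our first result needs no condition on individual elements. Call $\rho\colon G\to\HomeoZ$ \emph{non-elementary} if the induced action on $\R/\Z$ preserves no probability measure. All minimal actions with nonabelian image are non-elementary.

\begin{theorem}[Rigidity of non-elementary actions]\label{thm:line}
Let $\rho\colon G\to\HomeoZ$ be non-elementary, and let $\sigma\colon G\to\Homeo_+(\R)$ be any action. The following are equivalent.
\begin{enumerate}
\item $\cE(\sigma)\subset\cE(\rho)$.
\item $\cE(\sigma)=\cE(\rho)$.
\item There is a monotone map $h\colon\R\to\R$ with $h\circ\sigma(g)=\rho(g)\circ h$ for all $g\in G$.
\end{enumerate}
The map $h$ is injective if $\sigma$ is minimal, and is a homeomorphism if both actions are minimal.
\end{theorem}

Here $\sigma$ is not assumed to commute with a translation. Neither hypothesis on $\rho$ can be dropped (Remark \ref{rem:sharp}).

\subsection{Orbit equivalence of Anosov flows}
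Anosov flows in this article are smooth and live on closed connected manifolds. For a flow $\varphi$ on $M$, let $\cP(\varphi)\subset\pi_1(M)$ be the set of elements freely homotopic to a positive multiple of a periodic orbit. We say that $\varphi$ has \emph{codimension one} if its strong unstable bundle is one-dimensional. It is \emph{$\R$-covered} if, in addition, the weak stable foliation of $\wt M$ has leaf space $\R$. We call an $\R$-covered flow \emph{skew} if no unstable leaf in $\wt M$ meets every weak stable leaf. In dimension three this is the usual notion, and every $\R$-covered flow is skew or orbit equivalent to a suspension \cite{Ba,Fe}.

The main theorem of \cite{BM} states that $\cP(\varphi)$ is a complete invariant of $\R$-covered flows on $3$-manifolds. Barthelm\'e, Frankel and Mann \cite{BFrM} extended it to transitive pseudo-Anosov flows, after adding finitely many signs to the invariant. These signs are necessary \cite{BFeM}. Fenley and Potrie had shown that an inclusion suffices for pseudo-Anosov flows on hyperbolic manifolds without freely homotopic orbits (see \cite[Section 1]{BFrM}).

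All these results are three-dimensional. In higher dimensions, Verjovsky's conjecture predicted that every codimension one flow is a suspension. Fenley, Mann and Potrie \cite{FMP} recently disproved it, and found $4$-manifolds carrying infinitely many inequivalent codimension one flows. Their flows are skew (Proposition \ref{prop:skew}). The associated actions on the line come from ideal circles of pseudo-Anosov flows, and are in general not hyperbolic-like. Theorem \ref{thm:line} allows us to treat them.

\begin{theorem}[Rigidity of skew flows]\label{thm:main}
Let $\varphi$ be a skew Anosov flow on a manifold $M$ of any dimension, let $\psi$ be any codimension one Anosov flow on a manifold $N$, and let $\Phi\colon\pi_1(N)\to\pi_1(M)$ be an isomorphism. Then
\[
\Phi(\cP(\psi))\subset\cP(\varphi)
\]
if and only if $\Phi$ is induced by a homeomorphism $N\to M$ sending oriented orbits of $\psi$ to oriented orbits of $\varphi$.
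\end{theorem}

The flow $\psi$ is not assumed to be $\R$-covered or transitive, and there is no orientability hypothesis. The codimension one flows that we know of in dimension at least four are all suspensions or skew. We have not been able to prove that there are no others, nor to remove the hypothesis on $\varphi$.

\begin{question}
Does Theorem \ref{thm:main} hold for every codimension one flow $\varphi$ when $\dim M\geq4$?
\end{question}

\subsection{Application 1: Homomorphisms preserving periodic orbits}
If $\psi$ is $\R$-covered, one need not assume that $\Phi$ is an isomorphism.

\begin{corollary}\label{cor:hom}
Let $\varphi$ be a skew flow on $M$ and $\psi$ an $\R$-covered flow on $N$. Let $\Phi\colon\pi_1(N)\to\pi_1(M)$ be a homomorphism with noncyclic image such that $\Phi(\cP(\psi))\subset\cP(\varphi)\cup\{1\}$. Then $\Phi$ is injective. If $\dim N\geq\dim M$, it is induced by a finite covering $N\to M$ sending oriented orbits to oriented orbits.
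\end{corollary}

\subsection{Application 2: The number of orbits that determine a flow}
In dimension three we obtain the optimal quantitative form of \cite[Theorem 1.2]{BM}. Let $\varphi$ be a skew flow on a $3$-manifold $M$. A set $A\subset\cP(\varphi)$ \emph{determines} $\varphi$ if every $\R$-covered flow $\psi$ on $M$ with $A\subset\cP(\psi)\cup\cP(\psi)^{-1}$ is isotopically equivalent to $\varphi$ or to its reverse. (An isotopic equivalence is an orbit equivalence isotopic to the identity.)

Let $V(M)\subset H^1(M;\R)$ be the null space of the Thurston norm, which is spanned by the classes dual to embedded tori. If the weak stable foliation of $\varphi$ is transversely orientable, put $M_+=M$ and $V(\varphi)=V(M)$. Otherwise let $M_+$ be the double cover on which it becomes so, with deck involution $\iota$, and put $V(\varphi)=\{v\in V(M_+):\iota^*v=-v\}$.

\begin{theorem}[Exact number of orbits]\label{thm:count}
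The least cardinality of a nonempty set determining $\varphi$ is $\max\{1,\dim V(\varphi)\}$.
\end{theorem}

Thus finitely many orbits always suffice, even when $M$ carries infinitely many isotopy classes of skew flows. The geodesic flow of a closed orientable hyperbolic surface of genus $g$ requires exactly $2g$ orbits. On a hyperbolic manifold one orbit is enough. In that case the recent preprints \cite{BMPZ,GL}, which we use nowhere else, let us enlarge the class of competitors.

\begin{corollary}\label{cor:hyp}
An $\R$-covered Anosov flow $\varphi$ on a closed hyperbolic $3$-manifold $M$ has a periodic orbit $c$ with the following property. Every Anosov or pseudo-Anosov flow on $M$ with a periodic orbit freely homotopic to $c$ is isotopically equivalent to $\varphi$ or to its reverse.
\end{corollary}

\subsection{Outline of the article}
In Section \ref{sec:main} we prove Theorem \ref{thm:line}, develop the structure of skew flows in arbitrary dimension, and prove Theorem \ref{thm:main}. Sections \ref{sec:hom} and \ref{sec:count} contain the two applications.

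\section{Proofs of Theorems \ref{thm:line} and \ref{thm:main}}\label{sec:main}

\subsection{Non-elementary actions: Proof of Theorem \ref{thm:line}}
The translation number $\trans(f)$ of $f\in\HomeoZ$ vanishes exactly when $f$ has a fixed point. It satisfies
\[
\trans(f^n)=n\trans(f),\qquad |\trans(ff')-\trans(f)-\trans(f')|\leq1,\qquad |f(x)-x-\trans(f)|<1 .
\]
It is a homomorphism on any subgroup preserving a probability measure on $\R/\Z$. A subgroup on which it vanishes has bounded orbits, and hence a global fixed point. In particular, a non-elementary action has elements with positive translation number.

\begin{lemma}\label{lem:normal}
Let $\rho\colon G\to\HomeoZ$, and let $K\subset G$ be normal with virtually abelian quotient.
\begin{enumerate}
\item If $\rho$ is minimal with nonabelian image, then it is non-elementary.
\item If $\rho$ is non-elementary, then so is $\rho|_K$.
\item If $\rho$ is minimal and non-elementary, then $\rho|_K$ is minimal.
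\end{enumerate}
\end{lemma}

\begin{proof}
(1) An invariant probability measure lifts to an invariant Radon measure on $\R$. By minimality this has full support and no atoms, so it conjugates the action into the translations.

(2) The amenable group $G/K$ acts on the compact convex set of $K$-invariant probability measures. If this set were nonempty, it would contain a $G$-invariant measure.

(3) By (2), some element of $K$ has no fixed point. Hence a compact interval meets all $K$-orbits, and $K$ has a minimal set $X$. If $X$ were discrete, $[K,K]$ would fix it pointwise, contradicting (2) applied to $K$. A nondiscrete minimal set on the line lies in every orbit closure, so it is unique. Thus $X$ is $G$-invariant, and $X=\R$.
\end{proof}

A homeomorphism $f$ of $\R$ without fixed points has a \emph{sign}: it is positive if $f(x)>x$ for all $x$, and negative otherwise. Evaluating at a fixed point of $s$ gives the following.

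\begin{observation}\label{obs:sign}
Let $f,s\in\Homeo_+(\R)$. If $s$ has a fixed point while $f$ and $fs$ have none, then $f$ and $fs$ have the same sign.
\end{observation}

\begin{lemma}\label{lem:holder}
For any $\sigma\colon G\to\Homeo_+(\R)$, the subgroup $G_\sigma$ generated by $\cE(\sigma)$ is normal, and $G/G_\sigma$ is abelian.
\end{lemma}

\begin{proof}
The set $\cE(\sigma)$ is invariant under inversion and conjugation, so $G_\sigma$ is normal. By Observation \ref{obs:sign}, all elements of a nontrivial coset have the same sign. Inverse cosets have opposite signs, so the positive cosets form a conjugation-invariant semigroup. They define a bi-invariant total order on $G/G_\sigma$.

Let $gG_\sigma$ be positive and $g'\in G$. For large $n$ we have $\sigma(g^n)(0)>\sigma(g')(0)$, so $g'^{-1}g^n$ is not negative. The order is therefore Archimedean, and H\"older's theorem applies.
\end{proof}

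\begin{proof}[Proof of Theorem \ref{thm:line}]
Clearly (2) implies (1). Assume (1), and write $\trans(g)$ for $\trans(\rho(g))$. Whenever $\trans(g)\neq0$, the map $\sigma(g)$ has a sign. By Lemmas \ref{lem:normal} and \ref{lem:holder}, there is an element
\[
b=s_1\cdots s_m,\qquad s_i\in\cE(\sigma),
\]
with $\trans(b)>0$. After conjugating $\sigma$ by a reflection if necessary, $\sigma(b)$ is positive.

We claim that $\sigma(a)$ is positive whenever $\trans(a)>0$. The numbers $\trans(b^js_1\cdots s_i)$, for $j\geq0$ and $0\leq i\leq m$, are bounded below. So for some $k>0$, all the elements
\[
a^kb^js_1\cdots s_i
\]
have positive translation number, and their images under $\sigma$ have no fixed points. By Observation \ref{obs:sign} and induction, these images all have the sign of $\sigma(a^k)$. For large $j$ we have $\sigma(a^kb^j)(0)>0$, which proves the claim.

Following Ghys's construction of semi-conjugacies \cite{Gh01}, define
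\[
h(y)=\sup\{\rho(g)(0): g\in G,\ \sigma(g)(0)\leq y\}.
\]
Given $y$, choose $n$ with $\sigma(b^{-n})(0)<y<\sigma(b^n)(0)$. The set above is then nonempty. If $\sigma(g)(0)\leq y$, then $\sigma(b^{-n}g)(0)<0$, so $\trans(b^{-n}g)\leq0$ by the claim. Hence $\rho(g)(0)\leq\rho(b^n)(1)$, and $h(y)$ is finite. By its definition, $h$ is nondecreasing and equivariant. This proves (3).

Assume (3). The map $h$ takes fixed points of $\sigma(g)$ to fixed points of $\rho(g)$. Its image is $\rho$-invariant, hence unbounded in both directions, so preimages of bounded sets are bounded. If $\rho(g)$ has a fixed point, all its orbits are bounded. The orbits of $\sigma(g)$ are then bounded too, and $\sigma(g)$ has a fixed point. This proves (2).

Finally, the set where $h$ is locally constant is a proper open $\sigma$-invariant set. If $\sigma$ is minimal it is empty, so $h$ is injective. If $\rho$ is minimal, the monotone map $h$ has dense image, so it is continuous and surjective.
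\end{proof}

\begin{rem}\label{rem:sharp}
All faithful translation actions of $\Z^2$ have $\cE=\{0\}$, so the theorem fails for elementary actions. It also fails for minimal nonabelian actions that do not commute with a translation. Indeed, for transcendental $\lambda>1$, the maps $x+1$ and $\lambda x$ define pairwise nonconjugate minimal actions of $\Z\wr\Z$ with the same set $\cE$. Affine examples of this kind appear in \cite{BFrM}.
\end{rem}

We will use the following consequence of the Margulis--Ghys alternative \cite[Section 5.2]{Gh01}. A minimal non-elementary action commutes with a positive homeomorphism $\tau$ such that
\begin{equation}\label{eq:prox}
\text{the group can map any proper closed arc of $\R/\tau$ into any nonempty open set.}
\end{equation}
This $\tau$ generates the centralizer of the action in $\Homeo(\R)$. To see this, note that the centralizer acts freely by minimality, so it is abelian and descends to $\R/\tau$, where it acts trivially by \eqref{eq:prox}.

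\begin{lemma}\label{lem:extend}
Let $\rho,\sigma\colon\Gamma\to\Homeo(\R)$ agree on a normal subgroup $K$ whose action is minimal and non-elementary, with centralizer $\langle\tau\rangle$. Let $w\colon\Gamma\to\{\pm1\}$ be the orientation character of $\rho$. Then $\rho(g)\tau\rho(g)^{-1}=\tau^{w(g)}$ and
\[
\sigma(g)=\tau^{u(g)}\rho(g),
\]
where $u\colon\Gamma\to\Z$ vanishes on $K$ and satisfies $u(gg')=u(g)+w(g)u(g')$.
\end{lemma}

\begin{proof}
The map $\rho(g)$ normalizes $\rho(K)$, hence also its centralizer. The maps $\sigma(g)$ and $\rho(g)$ induce the same automorphism of $\rho(K)$, so $\sigma(g)\rho(g)^{-1}\in\langle\tau\rangle$. The identity for $u$ follows by expanding $\sigma(gg')$.
\end{proof}

\subsection{Skew Anosov flows}
Let $\varphi$ be a codimension one Anosov flow on $M$, and let $\Gamma=\pi_1(M)$. Write $\pi\colon\wt M\to\Lambda=\Lambda(\varphi)$ for the projection to the weak stable leaf space, $L_x=\pi^{-1}(x)$ for the leaves, and $\rho_\varphi$ for the action of $\Gamma$ on $\Lambda$. We use the following classical facts, mostly due to Verjovsky \cite{Ve}; see also \cite{FH,Mat}.

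\begin{enumerate}[label=(F\arabic*)]
\item The weak stable foliation is $C^1$, with no compact leaf and no null-homotopic closed transversal. Each $L_x$ is closed and separates $\wt M$ into two components. The space $\Lambda$ is a simply connected, possibly non-Hausdorff, $1$-manifold.
\item $\wt M$ is contractible, and is a principal $\R$-bundle over the orbit space, which is a Hausdorff manifold.
\item The stabilizer of $x\in\Lambda$ is cyclic. If $g\neq1$ fixes $x$, then $x$ is a hyperbolic fixed point and $L_x$ contains a unique $g$-invariant orbit. All orbits in $L_x$ converge to this one under iteration of $g$ or of $g^{-1}$. The point $x$ is attracting exactly when $g$ translates the invariant orbit forwards.
\item An $\R$-covered flow is transitive (in dimension three this is due to Barbot \cite{Ba}). Hence its weak foliations are minimal, on $M$ and on every finite cover.
\end{enumerate}

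By (F3), $\cP(\varphi)$ is the set of elements with an attracting fixed point in $\Lambda$. The set of elements with some fixed point is
\[
\cE(\varphi):=\cP(\varphi)\cup\cP(\varphi)^{-1}\cup\{1\}.
\]
Let $\Gamma_+$ be the subgroup preserving the orientation of $\Lambda$. The next result provides a substitute in all dimensions for the one-step-up map of Barbot and Fenley \cite{Ba,Fe}.

\begin{proposition}\label{prop:skew}
An $\R$-covered flow is skew if and only if $\Gamma_+$ commutes with a fixed point free homeomorphism of $\Lambda$.
\end{proposition}

\begin{proof}
Identify $\Lambda$ with $\R$. The weak unstable leaf of $p\in\wt M$ projects to an open interval $(\alpha(p),\beta(p))$, possibly unbounded. By continuity of the unstable foliation, $\beta$ is lower semicontinuous and $\alpha$ is upper semicontinuous.

Suppose that $\varphi$ is skew. The closed sets $\{\beta\leq n\}$ and $\{\alpha\geq-n\}$ cover $\wt M$, so by Baire's theorem one of them has interior. Reversing the orientation if needed, we may assume that $\beta$ is bounded above on some nonempty open set. The set of points near which $\beta$ is bounded above is open, $\Gamma_+$-invariant and saturated by weak unstable leaves. By (F4) it is all of $\wt M$.

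Choose $g\in\Gamma_+\smallsetminus\{1\}$ with a fixed point $x$, and a point $p$ on the invariant orbit in $L_x$. If $z$ is any fixed point of $g$, the value of $\beta$ on the invariant orbit in $L_z$ is a larger fixed point. So the closed set $\Fix(g)$ is unbounded above, and some $y\in\Fix(g)$ bounds $\beta$ on a neighborhood of $p$. By (F3), each orbit in $L_x$ has an image under a power of $g$ that meets this neighborhood. Therefore $\beta\leq y$ on $L_x$.

Now put
\[
\tau_0(z)=\sup\{\beta(q):\pi(q)\leq z\}.
\]
If $\pi(q)\leq x<\beta(q)$, the unstable leaf of $q$ meets $L_x$. Thus $\tau_0(x)\leq y$. The map $\tau_0$ is nondecreasing and commutes with $\Gamma_+$, so it is finite everywhere. As $\Gamma_+$ acts minimally, $\tau_0$ is a homeomorphism, by the last paragraph of the proof of Theorem \ref{thm:line}. It satisfies $\tau_0(z)>z$.

Conversely, suppose that $\Gamma_+$ commutes with a homeomorphism $\tau_0$ and that $\varphi$ is not skew. Then some strong unstable leaf contains points $p,q$ with $\pi(q)=\tau_0\pi(p)$. Choose $s_n\to\infty$ and $g_n\in\Gamma_+$ so that $g_n\varphi^{-s_n}(p)$ converges to a point $p_\infty$. The points $g_n\varphi^{-s_n}(q)$ have the same limit, so $\tau_0$ fixes $\pi(p_\infty)$.
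\end{proof}

In the examples of \cite{FMP}, the weak stable foliation is the horizontal foliation of a flat circle bundle. Thus $\Lambda$ is the universal cover of the fiber, and the class of the fiber gives the required homeomorphism.

For any skew flow, the action of $\Gamma_+$ is minimal and has elements with isolated fixed points, so its image is nonabelian. It is therefore conjugate to a non-elementary action. We always choose the coordinate on $\Lambda$ so that its centralizer is generated by $\tau(x)=x+1$, and we write $\trans_\varphi\colon\Gamma_+\to\R$ for the translation number. In dimension three, $\tau$ is the one-step-up map.

\subsection{Excluding branching}
For the rest of this section, $\varphi$ and $\psi$ are codimension one flows on $M$ and $N$, and both fundamental groups are identified with $\Gamma$. We write $\pi'$ and $L'_x$ for the projection and the leaves in $\wt N$. By (F2), there are continuous equivariant maps $F\colon\wt N\to\wt M$ and $F'\colon\wt M\to\wt N$. They are quasi-isometries, and $FF'$ and $F'F$ are at bounded distance from the identity.

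The following argument is related to the theorem that uniform Reebless foliations of $3$-manifolds are $\R$-covered \cite{FP}.

\begin{proposition}\label{prop:branch}
If $\varphi$ is skew and $\cE(\psi)\subset\cE(\varphi)$, then $\psi$ is $\R$-covered.
\end{proposition}

\begin{proof}
Passing to finite covers, assume that both stable foliations are transversely oriented. Put $f=\pi\circ F\colon\wt N\to\R$. Elements of $\Gamma$ change distances in $\R$ by less than $1$. So, by cocompactness, $\pi$ and $f$ have uniformly bounded oscillation on balls of any given radius. Note also that $f$ is unbounded in both directions.

\smallskip\noindent\textbf{Step 1.} \emph{The oscillation of $f$ on the leaves $L'_x$ is uniformly bounded.}
By the Anosov closing lemma, we can cover $N$ by small closed balls $B_1,\dots,B_k$ with the following property. An orbit segment with both ends in one $B_i$, closed up inside $B_i$, is null-homotopic or freely homotopic to a multiple of a periodic orbit. The corresponding deck transformations lie in $\cE(\varphi)$, so they move points of $\R$ by less than $1$. Hence $f$ changes by a uniformly bounded amount between the ends of any lift of such a segment.

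An arbitrary orbit segment is a concatenation of at most $k$ such segments and at most $k$ segments of duration at most $1$. Indeed, choose a ball containing the initial point, go to the last visit to that ball, flow for time $1$, and repeat. No ball is used twice. So $f$ has uniformly bounded oscillation on orbits. Any two orbits in a leaf are forward asymptotic, and Step 1 follows.

\smallskip\noindent\textbf{Step 2.} \emph{There is $C$ such that each set $\{f>c\}$ lies in a connected subset of $\{f>c-C\}$, and each set $\{f<c\}$ lies in a connected subset of $\{f<c+C\}$.}
The set $\{\pi>c\}\subset\wt M$ is connected, and hence so is its image under $F'$. The function $f\circ F'-\pi$ is bounded. Each $p$ with $f(p)>c$ is joined by a path of bounded length to $F'F(p)$, which lies in that image. This proves the first assertion, and the second is symmetric.

Consequently, for each leaf $L'_x$, one side contains $\{f>c\}$ for all large $c$, and one side contains $\{f<-c\}$ for all large $c$. Call these the \emph{top} and \emph{bottom} sides. So far they may coincide.

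\smallskip\noindent\textbf{Step 3.} \emph{The top side is positive for all leaves or negative for all leaves, and likewise for the bottom side.}
Let $H_x$ be the open positive side of $L'_x$. Write $x<y$ if a positive transversal runs from $L'_x$ to $L'_y$; in that case $H_y\subset H_x$. The set $A$ of leaves whose top side is negative is $\Gamma$-invariant, and if $x\in A$ and $x<y$, then $y\in A$.

Every leaf in $N$ is noncompact, so it meets a closed transversal. Thus each $z\in\Lambda(\psi)$ lies in a transverse interval $(g^{-1}z,gz)$ for some $g\in\Gamma$. If this interval meets $A$, then $gz\in A$, so $g^{-1}z\in A$, and the whole interval lies in $A$. Hence $A$ is open and closed. The same argument applies to the bottom side.

\smallskip\noindent\textbf{Step 4.} \emph{Conclusion.}
Two distinct leaves cut $\wt N$ into three regions. So if their positive sides intersect and their negative sides intersect, then their positive sides are nested.

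Suppose that the top and bottom sides coincide, say both are negative. By Steps 1 and 2, the oscillation of $f$ on the sets $H_x$ is uniformly bounded. Any two negative sides intersect, so any two sets $H_x$ are disjoint or nested. Fix $p\in\wt N$, and let $W$ be the union of the sets $H_x$ containing $p$. It is open and nonempty, and $f$ is bounded on it. A point of $\overline W$ lies in some $H_y$. This set meets some $H_x$ containing $p$, and the larger of the two lies in $W$. Thus $W$ is closed, so $W=\wt N$, which is absurd.

The top and bottom sides are therefore opposite, and any two sets $H_x$ are nested. Suppose that $H_y\subsetneq H_x$ and that a sequence $z_n$ converges to both $x$ and $y$. For large $n$, the leaf $z_n$ is on the positive side of $x$ and the negative side of $y$, so $x<z_n<y$. Then $x$ and $y$ lie in one open transverse interval, which is Hausdorff, a contradiction. So $\Lambda(\psi)$ is Hausdorff, and is a line.
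\end{proof}

\subsection{Recovering a flow from its leaf space}
For skew flows in dimension three, the orbit space can be built from $\Lambda$ and $\tau$. This description is not available in higher dimensions. We instead straighten orbits inside stable leaves, adapting the method of Ghys \cite{Gh84}; see also \cite{Ba}.

\begin{proposition}\label{prop:recover}
If $\varphi$ and $\psi$ are $\R$-covered and $\rho_\varphi$ is conjugate to $\rho_\psi$, then there is an equivariant homeomorphism $\wt N\to\wt M$ sending oriented orbits to oriented orbits.
\end{proposition}

\begin{proof}
Identify the two leaf spaces by the conjugacy. Choose continuous Riemannian metrics in which each flow has unit speed, is orthogonal to its strong stable bundle, and contracts that bundle by a factor at most $e^{-\lambda s}$ in time $s\geq0$, where $\lambda>0$.

\smallskip\noindent\textbf{Step 1.} \emph{Geometry of a leaf.}
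The leaf $L_x$ has a $1$-Lipschitz height function, whose level sets are the strong stable leaves and which increases at unit speed along orbits. In particular, orbits are geodesics of $L_x$.

For $p,q\in L_x$, let $\ell(p,q)$ be the least height at which their forward orbits are within strong stable distance $1$. Join $p$ to $q$ by flowing up to that height, crossing, and flowing down. These paths have uniformly bounded diameter when $d(p,q)\leq1$. They form uniformly thin triangles, because
\[
\ell(p,q')\leq\max\{\ell(p,q),\ell(q,q')\}+\lambda^{-1}\log2 .
\]
A geodesic space with a family of paths having these two properties is Gromov hyperbolic, with a controlled constant (apply \cite[Proposition 3.1]{Bo} to a net). So the leaves are uniformly hyperbolic.

All orbits in $L_x$ have the same forward endpoint $\infty_x\in\partial L_x$. Any other $\xi\in\partial L_x$ is the backward endpoint of an orbit, obtained as a limit of orbits through points tending to $\xi$. This orbit is unique, since the contraction forces two orbits at bounded distance in the past to coincide. The same holds in $L'_x$, with forward endpoint $\infty'_x$.

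\smallskip\noindent\textbf{Step 2.} \emph{Comparison of leaves.}
For each $R$ there is $R'$ such that two points of a leaf at ambient distance at most $R$ are at leafwise distance at most $R'$. If not, translate a sequence of counterexamples so that it converges. Since $\Lambda$ is Hausdorff, the two limit points lie in one leaf. A path joining them lifts to nearby leaves, and each leaf meets a foliation chart in at most one plaque. This gives a contradiction.

The function $p\mapsto d(F(p),L_{\pi'(p)})$ is invariant and locally bounded, hence bounded. Moving $F(p)$ a bounded distance, we obtain maps $F_x\colon L'_x\to L_x$. By the previous paragraph they are uniformly coarsely Lipschitz for the leafwise metrics. The same construction with $F'$ gives uniform coarse inverses. So the $F_x$ are uniform quasi-isometries.

\smallskip\noindent\textbf{Step 3.} \emph{$F_x$ sends $\infty'_x$ to $\infty_x$.}
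Otherwise, it sends the backward endpoint of the orbit of some $p\in L'_x$ to $\infty_x$. Fix $q\in L_x$, and fix $y\neq x$ such that $L'_y$ meets the strong unstable leaf of $p$. Then $d(\psi^{-s}p,L'_y)\to0$ as $s\to\infty$.

We claim that $d(\varphi^sq,L_y)\to0$ as well. Let $s_n\to\infty$. By the Morse lemma, there are $s'_n\to\infty$ such that $\varphi^{s_n}q$ is at bounded distance from $F(\psi^{-s'_n}p)$. Along a subsequence, choose $g_n\in\Gamma$ so that both $g_n\psi^{-s'_n}p$ and $g_n\varphi^{s_n}q$ converge. The first convergence shows that $g_nx$ and $g_ny$ have a common limit $z$. The second sequence then converges to a point of $L_z$, so its distance to $L_{g_ny}$ tends to $0$. This proves the claim.

For large $s$, the strong unstable leaf of $\varphi^sq$ therefore meets $L_y$ in a point $q_s$, at unstable distance tending to $0$. This intersection point is unique by (F1), so $q_{s+s'}=\varphi^{s'}q_s$. This contradicts the expansion of unstable leaves.

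\smallskip\noindent\textbf{Step 4.} \emph{The orbit equivalence.}
By Steps 1--3, for each orbit $o\subset L'_x$ there is a unique orbit $\Theta(o)\subset L_x$ at finite Hausdorff distance from $F(o)$, and this distance is uniformly bounded. The map $\Theta$ is an equivariant bijection of orbit spaces. It is continuous: if $o_n\to o$, the orbits $\Theta(o_n)$ meet a fixed compact set, and any limit of them lies in $L_x$ and contains $F(o)$ in a bounded neighborhood.

By (F2), $\Theta$ lifts locally to continuous maps into $\wt M$. Orbits are affine lines, so a partition of unity on $N$ gives a continuous equivariant lift $F_0\colon\wt N\to\wt M$. Write
\[
F_0(\psi^sp)=\varphi^{a(s,p)}F_0(p).
\]
Since $F_0$ is at bounded distance from $F$, the maps $a(\cdot,p)$ are uniform quasi-isometries of $\R$ fixing $0$. They preserve each end by Step 3. So there is $S>0$ with $a(S,p)\geq1$ for all $p$. Put
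\[
F_1(p)=\varphi^{\bar a(p)}F_0(p),\qquad \bar a(p)=\frac1S\int_0^Sa(s,p)\,ds .
\]
The derivative of $F_1$ along the flow at $p$ is $a(S,p)/S\geq1/S$. Hence $F_1$ is a continuous equivariant bijection preserving oriented orbits. It descends to a continuous bijection of compact manifolds, so it is a homeomorphism.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}
Only the forward implication needs proof. Identify the groups by $\Phi$, and assume $\cP(\psi)\subset\cP(\varphi)$. By Proposition \ref{prop:branch}, $\psi$ is $\R$-covered. By Proposition \ref{prop:recover}, it suffices to conjugate $\rho_\psi$ to $\rho_\varphi$.

\subsubsection*{Orientable case}
If both actions preserve orientation, this follows from (F4) and Theorem \ref{thm:line}.

\subsubsection*{General case}
By the orientable case, we may assume that the actions agree on the finite index normal subgroup preserving both orientations. Lemma \ref{lem:extend} gives $\rho_\psi(g)=\tau^{u(g)}\rho_\varphi(g)$. In particular, that subgroup is $\Gamma_+$, and $u$ is constant on $\Gamma\smallsetminus\Gamma_+$. Conjugation by $\tau$ changes this constant by $2$. It remains to exclude the case where $\Gamma\neq\Gamma_+$ and the constant is $1$. (In dimension three, this is the action of the reversed flow.)

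In this case the two actions agree on the circle $\R/\tau$. An element $g\notin\Gamma_+$ has exactly two fixed points there, the projections of the fixed points of $\rho_\varphi(g)$ and $\rho_\psi(g)$. One of $g^{\pm1}$ lies in $\cP(\psi)$, hence in $\cP(\varphi)$. So the two points are both attracting or both repelling. We construct an element for which this fails.

Take $a\in\Gamma_+\cap\cP(\varphi)$, and a closed arc $U\subset\R/\tau$ containing no fixed point of $a$. By \eqref{eq:prox}, some $k\notin\Gamma_+$ maps the complement of $\operatorname{int}U$ into $\operatorname{int}U$. The same then holds for $k^{-1}$. Put $g_n=a^nk$. For large $n$, the arcs $a^{\pm n}(U)$ are disjoint from $U$. Thus $g_n$ maps the complement of $\operatorname{int}U$ into the complement of $U$, and $g_n^{-1}$ maps $U$ into itself. So $g_n$ has one fixed point outside $U$ and one in $U$.

Let $\rho$ be either action, written in a coordinate in which it is $C^1$, and let $z_n\in\R$ be the fixed point of $\rho(g_n)$. The sequence $z_n$ is bounded, since $a^n$ moves points by less than one period. By (F3), the derivatives of $\rho(a)^{\pm n}$ tend to $0$ uniformly on compact subsets of $\R\smallsetminus\Fix(a)$. If $z_n$ projects outside $U$, then $\rho(k)z_n$ projects into $U$, so $\rho(a^nk)$ has small derivative at $z_n$. If $z_n$ projects into $U$, then $\rho(k^{-1}a^{-n})$ has small derivative at $z_n$. For large $n$, one fixed point of $g_n$ on the circle is therefore attracting and the other is repelling. This contradiction completes the proof. \qed

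\section{Homomorphisms preserving periodic orbits}\label{sec:hom}

Here and in the next section we use Adachi's theorem \cite{Ad}: for a transitive Anosov flow $\psi$, the set $\cP(\psi)$ generates the fundamental group.

\begin{proof}[Proof of Corollary \ref{cor:hom}]
Let $G\subset\pi_1(N)$ be the finite index subgroup on which both $\sigma=\rho_\psi$ and $\rho=\rho_\varphi\circ\Phi$ preserve orientation. Restrict both actions to $G$. Then $\cE(\sigma)\subset\cE(\rho)$.

Suppose that $\rho$ is elementary. Then $\trans_\varphi\circ\Phi$ is a homomorphism on $G$. It vanishes on $\cE(\sigma)$, hence on $G$ by Adachi's theorem. So $\Phi(G)$ fixes a point of $\Lambda(\varphi)$, and is cyclic by (F3). The image of $\Phi$ is then torsion-free and virtually cyclic, hence cyclic, contrary to hypothesis.

Thus $\rho$ is non-elementary, and Theorem \ref{thm:line} gives an injective map $h$ with $h\circ\sigma(g)=\rho(g)\circ h$. It follows that $G\cap\ker\Phi$ acts trivially on $\Lambda(\psi)$, so it is trivial by (F3). As $\pi_1(N)$ is torsion-free, $\Phi$ is injective.

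The cover $M'$ of $M$ corresponding to the image of $\Phi$ is homotopy equivalent to $N$, so $H_{\dim N}(M';\Z/2)\neq0$. If $\dim N\geq\dim M$, this forces $M'$ to be compact. Now apply Theorem \ref{thm:main} to the lift of $\varphi$ to $M'$.
\end{proof}

\section{Determining sets in dimension three}\label{sec:count}

Let $\varphi$ be a skew flow on a $3$-manifold $M$. Then $M$ is orientable and irreducible. The group $\Gamma=\pi_1(M)$ is not amenable, so every $\R$-covered flow on $M$ is skew. By \cite[Theorem 1.2]{BM}, in the unoriented form \cite[Theorem 1.1]{BFrM}, such a flow $\psi$ is isotopically equivalent to $\varphi$ or its reverse exactly when $\cE(\psi)=\cE(\varphi)$. We need four further results, which apply to $M$ and its finite covers.

\begin{enumerate}[label=(T\arabic*)]
\item There are finitely many skew flows up to orbit equivalence. This combines the finiteness of contact Anosov flows \cite[Theorem 1.11]{BM} with Marty's theorem that skew flows are orbit equivalent to contact ones \cite{Mar}.
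\item Dehn twists along incompressible tori generate a finite index subgroup of the mapping class group (\cite{Jo}; see also \cite[Section 1.3]{BM}).
\item Let $\psi$ be a transversely orientable skew flow. Let $f$ be a product of Dehn twists along disjoint cooriented incompressible tori $T_i$, in directions $\beta_i\in\pi_1(T_i)$. The numbers $\trans_\psi(\beta_i)$ are integers. Put $u_f=\sum_i\trans_\psi(\beta_i)[T_i]$, where $[T_i]$ is the dual cohomology class. For $g\in\cE(\psi)$, we have $f_*g\in\cE(\psi)$ if and only if $u_f(g)=0$.

This is \cite[Remark 3.7, Propositions 3.4 and 3.15]{BM}, where $2u_f(g)$ is called the displacement. Twists along parallel tori can be combined without changing $u_f$.
\item The null space of the Thurston norm is rational, and each integral class in it is dual to a disjoint union of incompressible tori \cite{Th}. A class has norm zero if and only if its pullback to a finite cover does \cite[Corollary 6.13]{Ga}.
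\end{enumerate}

\subsection{The upper bound in Theorem \ref{thm:count}}
Let $\Gamma_0$ be the intersection of all subgroups of $\Gamma$ of index at most two, and let $M_0$ be the corresponding cover. Each skew flow $\psi$ on $M$ gives a function $\trans_\psi$ on $\Gamma_0$, well defined up to sign. Put
\[
K=\{g\in\Gamma_0: v(g)=0\text{ for all }v\in V(M_0)\}.
\]
This subgroup is invariant under all homeomorphisms of $M_0$, and is normal in $\Gamma$ with virtually abelian quotient. By Lemma \ref{lem:normal}, each $\rho_\psi|_K$ is minimal and non-elementary. By Lemma \ref{lem:extend}, its centralizer is still generated by $\tau$.

\begin{lemma}\label{lem:finite}
As $\psi$ ranges over the skew flows on $M$, only finitely many sets $\cE(\psi)\cap K$ occur. Moreover, the family $\cQ$ of all functions $\pm\trans_\psi$ on $\Gamma_0$ has the following properties.
\begin{enumerate}[label=(\alph*)]
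\item For each $b\in K$, the set $\{\mu(b):\mu\in\cQ\}$ is finite.
\item For each $a\in\Gamma_0$, the nonzero values $\mu(a)$, $\mu\in\cQ$, are bounded away from $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $\psi$ to $M_0$. By (T3), the set $\cE(\psi)\cap K$ is mapped into itself by every Dehn twist of $M_0$ and by its inverse. By (T2), it has finite orbit under the mapping class group. The first assertion now follows from (T1).

If $\cE(\psi)\cap K=\cE(\psi')\cap K$, then Theorem \ref{thm:line} and Lemma \ref{lem:extend} give $\pm\trans_{\psi'}=\trans_\psi+u$, where $u\colon\Gamma_0\to\Z$ vanishes on $K$. This proves (a). It also shows that the values $\mu(a)$ lie in finitely many cosets of $\Z$, which proves (b).
\end{proof}

\begin{lemma}\label{lem:close}
For each $R$ there is a finite set $C_R\subset K$ such that, whenever $g\in\Gamma_0$ and $|\trans_\varphi(g)|\leq R$, we have $gc\in\cE(\varphi)$ for some $c\in C_R$.
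\end{lemma}

\begin{proof}
By Lemmas \ref{lem:normal} and \ref{lem:holder}, some product $b$ of elements of $\cE(\varphi)\cap K$ has $\trans_\varphi(b)>R+1$. So there is a sequence $b^{-1}=c_0,c_1,\dots,c_l=b$ in $K$ with $c_{i-1}^{-1}c_i\in\cE(\varphi)$. If $|\trans_\varphi(g)|\leq R$, then $gc_0$ is negative and $gc_l$ is positive. By Observation \ref{obs:sign}, some $gc_i$ has a fixed point.
\end{proof}

The next lemma replaces two periodic classes by one. Recall that a function $\mu$ on a group is a \emph{homogeneous quasimorphism} if $\mu(g^n)=n\mu(g)$ and the \emph{defect} $\sup|\mu(gg')-\mu(g)-\mu(g')|$ is finite.

\begin{lemma}\label{lem:merge}
Let $\cQ$ be any family of homogeneous quasimorphisms on $\Gamma_0$ with uniformly bounded defects satisfying (a) and (b). Given $a\in\cE(\varphi)\cap\Gamma_0$ and $b\in\cE(\varphi)\cap K$, there is $g\in\cE(\varphi)\cap\Gamma_0$ such that, for all $\mu\in\cQ$,
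\[
\mu(g)=0\quad\Longrightarrow\quad\mu(a)=\mu(b)=0 .
\]
\end{lemma}

\begin{proof}
For all $n,m$ we have $|\trans_\varphi(a^nb^m)|\leq1$, so $g=a^nb^mc$ lies in $\cE(\varphi)$ for some $c\in C_1$. By (a), there is $D$, independent of $n$, $m$ and $\mu$, such that
\[
|\mu(g)-n\mu(a)-m\mu(b)|\leq D .
\]
Using (a), choose $m$ so that $m|\mu(b)|>D$ whenever $\mu(b)\neq0$, and let $B=\max_\mu|\mu(b)|$. Using (b), choose $n$ so that $n|\mu(a)|>D+mB$ whenever $\mu(a)\neq0$. Then $\mu(g)=0$ forces first $\mu(a)=0$, and then $\mu(b)=0$.
\end{proof}

Let $d=\max\{1,\dim V(\varphi)\}$. By Adachi's theorem on $M_0$, there are $a_1,\dots,a_d\in\cE(\varphi)\cap\Gamma_0$ such that no nonzero class in $V(\varphi)$ vanishes on all of them.

By Theorem \ref{thm:line}, the inclusion $\cE(\varphi)\cap K\subset\cE(\psi)\cap K$ implies equality. So Lemma \ref{lem:finite} gives finitely many $b_1,\dots,b_l\in\cE(\varphi)\cap K$ such that $\cE(\psi)\cap K=\cE(\varphi)\cap K$ whenever $\cE(\psi)$ contains all the $b_j$.

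Suppose that $\cE(\psi)$ contains all the $a_i$ and $b_j$. By Theorem \ref{thm:line} and Lemma \ref{lem:extend}, after a conjugacy we have $\rho_\psi(g)=\tau^{u(g)}\rho_\varphi(g)$ on $\Gamma$, with $u|_K=0$. Hence $u|_{\Gamma_0}\in V(M_0)$, and $u|_{\Gamma_+}\in V(M_+)$ by (T4). The cocycle identity gives $u(gg'g^{-1})=w(g)u(g')$ for $g'\in\Gamma_+$, so $u|_{\Gamma_+}\in V(\varphi)$.

Each $a_i$ has translation number zero in both actions, so $u(a_i)=0$. Thus $u$ vanishes on $\Gamma_+$. The elements outside $\Gamma_+$ reverse orientation in both actions, so they have fixed points in both. Therefore $\cE(\psi)=\cE(\varphi)$.

Finally, apply Lemma \ref{lem:merge} $l$ times to replace $a_1,b_1,\dots,b_l$ by a single element $g$. In the list $g,a_2,\dots,a_d$, take inverses where necessary, and replace any trivial element by an element of $\cP(\varphi)$. We obtain a nonempty determining set with at most $d$ elements. \qed

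\subsection{The lower bound in Theorem \ref{thm:count}}

\begin{lemma}\label{lem:tori}
Let $v\in V(\varphi)$ be a nonzero integral class. Then $2v$ is dual to a disjoint union $\Sigma\subset M_+$ of cooriented incompressible tori that projects injectively to $M$.
\end{lemma}

\begin{proof}
If $M_+=M$, this is (T4). Otherwise, let $Y\subset M$ be the characteristic submanifold. Its components are Seifert fibered with incompressible boundary, and every $\pi_1$-injective map of a torus to $M$ is homotopic into $Y$ \cite{Jo}. By (T4), $v$ is dual to a class carried by the preimage $Y_+\subset M_+$ of $Y$. So it is represented by a smooth map $\theta\colon M_+\to\R/\Z$ that vanishes outside the interior of $Y_+$.

The map $\theta-\theta\circ\iota$ represents $2v$ and changes sign under $\iota$. The preimage of a regular value other than $0$ and $1/2$ is therefore a closed surface in $Y_+$, dual to $2v$, that projects injectively to $Y$. Compress its projection in $Y$, lift the compressions, and discard spheres. We obtain an incompressible surface $\Sigma$ with the same properties.

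A closed two-sided incompressible surface in a Seifert manifold is a torus or is horizontal. If some component of $\Sigma$ were not a torus, then $Y=M$, and all components would be horizontal and parallel. As $v\neq0$, they would be fibers, of genus at least two, of a fibration of $M_+$ over the circle. Then $v$ would have nonzero norm.
\end{proof}

Let $A\subset\cP(\varphi)$ have fewer than $\dim V(\varphi)$ elements. Choose a nonzero integral class $v\in V(\varphi)$ vanishing on $A\cap\Gamma_+$, and let $T_i$ be the components of the surface $\Sigma$ given by Lemma \ref{lem:tori}. By (F3), the group $\pi_1(T_i)\cong\Z^2$ has no global fixed point, so $\trans_\varphi$ does not vanish on it. Since $\trans_\varphi$ takes integer values there, we can choose $\beta_i\in\pi_1(T_i)$ with a common translation number $m\neq0$.

Let $f$ be the product of the corresponding Dehn twists along the images of the $T_i$ in $M$. If $M_+=M$, then $u_f=2mv$. Otherwise $f$ lifts to a product of twists along $\Sigma\cup\iota\Sigma$. Since $\trans_\varphi(\iota_*\beta_i)=-m$, the class of this lift in (T3) is $m(2v-\iota^*2v)=4mv$.

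Put $\psi=f^{-1}\circ\varphi\circ f$. By (T3), an element $g\in\cE(\varphi)\cap\Gamma_+$ lies in $\cE(\psi)$ exactly when $v(g)=0$. All elements outside $\Gamma_+$ lie in $\cE(\psi)$. Hence $A\subset\cE(\psi)$. On the other hand, $\cE(\varphi)\cap\Gamma_+$ generates $\Gamma_+$, so $v$ does not vanish on it, and $\cE(\psi)\neq\cE(\varphi)$. Thus $A$ does not determine $\varphi$. \qed

\subsection{Hyperbolic manifolds: Proof of Corollary \ref{cor:hyp}}
Here $V(\varphi)=0$ and $K=\Gamma_0$. Gabai and Li \cite[Theorem 1.1]{GL} show that $M$ carries finitely many Anosov and pseudo-Anosov flows up to orbit equivalence. The mapping class group is finite, so there are finitely many up to isotopic equivalence.

Let $\psi$ be one of these that is not an $\R$-covered Anosov flow. By \cite[Theorems B and C]{BMPZ}, the intersection graph of its stable and unstable leaves is Gromov hyperbolic, and $\Gamma$ acts on it non-elementarily with a WPD element. For such an action, the construction of Bestvina and Fujiwara \cite{BF} gives an infinite-dimensional space of homogeneous quasimorphisms vanishing on all elements with bounded orbits. Elements of $\cP(\psi)$ fix vertices. So there is a homogeneous quasimorphism $\mu_\psi$ that vanishes on $\cP(\psi)$ and is not a multiple of $\trans_\varphi$ on $\Gamma_0$.

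We claim that $\mu_\psi(b_\psi)\neq0$ for some $b_\psi\in\cE(\varphi)\cap\Gamma_0$. If not, Lemma \ref{lem:close} shows that $\mu_\psi$ is bounded on each set $\{|\trans_\varphi|\leq R\}$. Fix $b\in\Gamma_0$ with $\trans_\varphi(b)>0$. Every element of $\Gamma_0$ has the form $gb^n$ with $|\trans_\varphi(g)|\leq\trans_\varphi(b)+1$. Hence the homogeneous function
\[
\mu_\psi-\frac{\mu_\psi(b)}{\trans_\varphi(b)}\,\trans_\varphi
\]
is bounded on $\Gamma_0$, so it is zero. This contradiction proves the claim.

Add the finitely many functions $\mu_\psi$ to the family $\cQ$. Properties (a) and (b) persist. Use Lemma \ref{lem:merge} to merge the elements $b_\psi$ into the determining element of $\Gamma_0$ constructed above. The resulting element is periodic only for $\varphi$ and its reverse, up to isotopic equivalence. (If it is trivial, there are no other flows, and we replace it by any element of $\cP(\varphi)$.) Take $c$ to be a periodic orbit of $\varphi$ of which it represents a multiple. \qed

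\end{document}
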